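\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\BR}{\operatorname{BR}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\urse}{u_{\textup{RSE}}(\delta)}
\newcommand{\ind}[1]{\mathbf{1}\left[#1\right]}
\newcommand{\FF}{\mathbb{F}}

\title{A Simple Proof of the Hardness of Robust Stackelberg Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $\delta$-robust Stackelberg equilibrium ($\delta$-RSE) is an optimal commitment against a follower who may play any response that is less than $\delta$ away from optimal. Gan, Han, Wu and Xu proved that computing a $\frac{1}{2n}$-optimal $\delta$-RSE leader strategy is NP-hard, where $n$ is the number of follower actions. This paper gives a much shorter proof. We associate with a graph $G$ a game in which each player has only two payoff values and the leader's $\delta$-RSE utility is exactly $1-1/\alpha(G)$, where $\alpha(G)$ is the independence number. The analysis uses only the fact that a maximal independent set is dominating. It applies to every $\delta\in(0,1]$ and to every inverse-polynomial error. Separately, we answer a question of the same authors: under the Exponential Time Hypothesis, the exponent of their quasi-polynomial approximation scheme is optimal up to a constant factor for every fixed error below $1/2$.
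\end{abstract}

\section{Introduction}

In a Stackelberg game, a leader commits to a distribution $\bx$ over $m$ actions, and a follower who sees $\bx$ picks one of $n$ actions. When the follower optimizes exactly and resolves ties in the leader's favor, linear programming finds the best commitment in polynomial time~\cite{CS06}. Such a commitment can be fragile, since a response that costs the follower almost nothing may cost the leader a great deal. Gan, Han, Wu and Xu~\cite{GHWX23} therefore studied the pessimistic program
\[
\max_{\bx\in\Delta^m}\ \min_{j\in[n]}\ u_l(\bx,j)
\quad\text{s.t.}\quad
u_f(\bx,j)>\max_{j'\in[n]}u_f(\bx,j')-\delta ,
\]
where the constraint restricts the inner minimization. Its solutions are the $\delta$-robust Stackelberg equilibria ($\delta$-RSE).

Their central complexity result \cite[Theorem~2]{GHWX23} is that this robustness destroys tractability: it is NP-hard to compute a $\frac1{2n}$-optimal $\delta$-RSE leader strategy. The proof is a reduction from exact cover by 3-sets. It uses three kinds of follower actions, with payoffs tuned by a small slack parameter. A sequence of estimates then shows that a good mixed strategy is close to uniform on an exact cover. Is so much control over the leader's probabilities necessary? We show that it is enough to know which of them are positive.

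\subsection{Our Contributions}

Our main contribution is a short, self-contained proof of the hardness theorem (Theorem~\ref{thm:hardness}). The leader picks a vertex of a graph. The follower can stay idle for a sure payoff of $\delta$, or guess the leader's vertex and earn $\delta$ if correct. A guess is then $\delta$-optimal exactly when it lies in the support of the leader's strategy. The leader loses when the guess is her vertex or one of its neighbors, so she does best by randomizing over a maximum independent set. Conversely, running the greedy algorithm on the support of a near-optimal strategy returns such a set. The proof has no slack parameter and does not estimate any individual probability of a near-optimal strategy. It also improves the error from $\frac1{2n}$ to $n^{-c}$, for every constant $c>0$.

Next, we consider constant error. Gan et al.\ give a quasi-polynomial approximation scheme (QPTAS) with running time $m^{O(\log n/\epsilon^2)}\operatorname{poly}(m,n)$ \cite[Theorem~3]{GHWX23}, and ask whether a polynomial-time scheme (PTAS) exists. Theorem~\ref{thm:eth} shows that, under the Exponential Time Hypothesis, it does not, and that the logarithmic exponent is necessary. We are not aware of an earlier answer to this question. This second result is independent of the first, and a reader interested only in the simple proof can stop after Section~\ref{sec:hardness}.

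\subsection{Related Work}

The closest work is~\cite{GHWX23}, which contains the only previous proof of the hardness theorem known to us. From that proof we keep the device of a follower action with constant payoff, against which the $\delta$-optimality of all other actions is measured. In Section~\ref{sec:eth} we also borrow its use of responses that are worthless to the leader in order to impose linear constraints on her strategy. For the analogous problem in Bayesian persuasion, Yang and Zhang~\cite{YZ24} prove NP-hardness by a reduction from subset sum. For contract design, Bacchiocchi et al.~\cite{BGCMG25} give a polynomial-time algorithm.

Reductions from cliques and independent sets to equilibrium problems go back to Gilboa and Zemel~\cite{GZ89}. McLennan and Tourky~\cite{MT10} simplified such results using \emph{imitation games}, in which one player wants to match the other's action. Our follower is an imitator with an outside option. The value $1-1/\alpha(G)$ is familiar from the theorem of Motzkin and Straus~\cite{MS65}, which also underlies Nisan's short hardness proof for evolutionarily stable strategies~\cite{Nis06}. Our argument is in the same spirit, although it does not invoke that theorem. Coniglio, Gatti and Marchesi~\cite{CGM18} reduce independent set to pessimistic commitment in a different model, with several exactly optimizing followers.

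For the quasi-polynomial lower bound, we group $N$ variables into blocks of size $\sqrt N$, as is done in birthday repetition~\cite{AIM14,BKW15}. The gap comes from the standard randomized test of equality by linear fingerprints. Equality protocols were used to create gaps in reductions by Karthik, Laekhanukit and Manurangsi~\cite{KLM19}.

\section{Preliminaries}

\paragraph{Stackelberg Games.}
A game consists of matrices $u_l,u_f\in[0,1]^{m\times n}$, giving the payoffs of the leader and the follower. We write $\Delta^m$ for the set of distributions over the leader's actions. For $\bx\in\Delta^m$, let $u(\bx,j)=\sum_i x_i\,u(i,j)$, $\bx(S)=\sum_{i\in S}x_i$, and $\supp(\bx)=\{i:x_i>0\}$. The indicator of a statement $P$ is $\ind{P}$.

\paragraph{Robust Stackelberg Equilibrium.}
The follower's $\delta$-optimal responses to $\bx$, and the utility that $\bx$ guarantees the leader, are
\[
\BR_\delta(\bx)=\Big\{j\in[n]: u_f(\bx,j)>\max_{j'\in[n]}u_f(\bx,j')-\delta\Big\},
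\qquad
U(\bx)=\min_{j\in\BR_\delta(\bx)}u_l(\bx,j).
\]

\begin{definition}[\cite{GHWX23}]
Let $\urse=\sup_{\bx\in\Delta^m}U(\bx)$. A strategy $\bx$ is an \emph{$\epsilon$-optimal $\delta$-RSE leader strategy} if $U(\bx)\ge\urse-\epsilon$.
\end{definition}

\paragraph{A Remark on the Parameters.}
As in~\cite{GHWX23}, errors are additive and payoffs lie in $[0,1]$. We take $\delta$ to be a fixed rational number. If $\delta>1$, then $\BR_\delta(\bx)=[n]$ for all $\bx$, and the problem is the maximin linear program. Thus $\delta\in(0,1]$ is the entire range in which hardness can be expected.

\section{Computational Complexity of RSE}

\subsection{Hardness of Approximating $\delta$-RSE}\label{sec:hardness}

The only outside result that we need is the NP-hardness of finding a maximum independent set in a graph~\cite{Kar72}.

\begin{theorem}\label{thm:hardness}
Fix $\delta\in(0,1]$ and $c\in(0,1]$. It is NP-hard to compute an $n^{-c}$-optimal $\delta$-RSE leader strategy, even if all leader payoffs are in $\{0,1\}$ and all follower payoffs are in $\{0,\delta\}$. In particular, it is NP-hard to compute a $\frac1{2n}$-optimal $\delta$-RSE leader strategy.
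\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
Let $G$ be a graph with $m\ge2$ vertices and independence number $\alpha$. Let $N[j]$ consist of the vertex $j$ and its neighbors, and put $n=m^{\lceil 2/c\rceil}$. The leader's actions are the vertices. The follower's actions are the vertices and $n-m\ge1$ identical idle actions. The payoffs are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
$u_l,\ u_f$ & vertex $j$ & idle\\
\hline
vertex $i$ & $\ind{i\notin N[j]},\quad \delta\cdot\ind{i=j}$ & $1,\quad\delta$\\
\hline
\end{tabular}
\end{center}
Against $\bx$, the follower gets $\delta$ by idling and $\delta x_j\le\delta$ from vertex $j$. So $\BR_\delta(\bx)$ consists of the idle actions and the vertices $j$ with $x_j>0$, and therefore
\begin{equation}\label{eq:value}
U(\bx)=1-\max_{j\in\supp(\bx)}\bx(N[j]).
\end{equation}
If $\bx$ is uniform on a maximum independent set, then $\bx(N[j])=1/\alpha$ for every $j\in\supp(\bx)$. Hence $\urse\ge1-1/\alpha$.

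Now let $\bx$ be any strategy, and greedily choose an inclusion-maximal independent subset $I$ of $\supp(\bx)$. By maximality, the sets $N[j]$ with $j\in I$ cover $\supp(\bx)$. One of them thus has probability at least $1/|I|$, and \eqref{eq:value} gives
\begin{equation}\label{eq:greedy}
U(\bx)\le 1-1/|I|.
\end{equation}
If $|I|<\alpha$, it follows that
\[
\urse-U(\bx)\ \ge\ \frac1{\alpha-1}-\frac1\alpha\ >\ \frac1{m^2}\ \ge\ n^{-c}.
\]
So for every $n^{-c}$-optimal $\bx$, the set $I$ is a maximum independent set of $G$. The game is built from $G$, and $I$ is found from $\bx$, in polynomial time.
\end{proof}

We make two remarks on the proof. First, \eqref{eq:greedy} and $|I|\le\alpha$ show that $\urse=1-1/\alpha$ exactly. Second, the copies of the idle action serve only to make $n$ large. A single idle action suffices if we instead pad $G$ with vertices adjacent to all others, which leaves $\alpha$ unchanged.

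\subsection{The QPTAS for $\delta$-RSE Is Tight}\label{sec:eth}

The follower above tests conditions of the form $x_j>0$. To obtain larger gaps, we let him test arbitrary linear inequalities. A \emph{test} is a pair of functions on the leader's actions: a \emph{trigger} $g$ with values in $[-1,1]$, and a \emph{reward} $h$ with values in $[0,1]$. Write $g(\bx)$ and $h(\bx)$ for their expectations under $\bx$. We say that the test \emph{fires} if $g(\bx)>0$.

\begin{lemma}\label{lem:tests}
Let $\delta\in(0,1)$. For any finite list of tests, there is a game with one follower action per test and one idle action in which $U(\bx)$ is the least reward $h(\bx)$ of a test that fires, or $1$ if none fires.
\end{lemma}

\begin{proof}
Let $\gamma=\min\{\delta,1-\delta\}>0$. The idle action pays $1$ to the leader and $\gamma+\delta\le1$ to the follower. Against leader action $i$, the test $(g,h)$ pays $h(i)$ to the leader and $\gamma(1+g(i))\in[0,\gamma+\delta]$ to the follower. Idling is always optimal, so a test is $\delta$-optimal if and only if $\gamma(1+g(\bx))>\gamma$, that is, if and only if it fires.
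\end{proof}

As a warm-up, we recover a by-product of the reduction in~\cite{GHWX23}, which separates its yes- and no-instances by a \emph{ratio} approaching two. The proof is a streamlined form of that reduction, with independent sets in place of exact covers.

\begin{proposition}\label{prop:ratio}
Fix $\delta\in(0,1)$. Given a game and a positive integer $k<n$, it is NP-hard to distinguish $\urse\ge\frac1k$ from $\urse\le\frac1{2k}$.
\end{proposition}

\begin{proof}
We reduce from deciding whether a graph on $m$ vertices has an independent set of size $k\le m$. After adding a vertex adjacent to all others, we may assume that no vertex is isolated. The leader picks a vertex. Each vertex $v$ gives a test with $g(\bx)=h(\bx)=x_v$. Each edge $vw$ gives a test with $g(\bx)=x_v+x_w-\frac1k$ and $h=0$.

The uniform distribution on an independent set of size $k$ has $U(\bx)=\frac1k$. Conversely, suppose $U(\bx)>\frac1{2k}$. Then $x_v>\frac1{2k}$ for all $v\in\supp(\bx)$, and $x_v+x_w\le\frac1k$ for all edges $vw$. So $\supp(\bx)$ is independent. Since every $x_v\le\frac1k$, it has at least $k$ vertices.
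\end{proof}

The Exponential Time Hypothesis (ETH)~\cite{IP01} states that, for some $\beta>0$, no algorithm decides 3SAT on $N$ variables in time $O(2^{\beta N})$.

\begin{theorem}\label{thm:eth}
Fix $\delta\in(0,1)$ and $\epsilon\in(0,1/2)$. Assuming ETH, no algorithm computes an $\epsilon$-optimal $\delta$-RSE leader strategy in time $(mn)^{o(\log(mn))}$.
\end{theorem}

Here is the idea of the proof. In Proposition~\ref{prop:ratio}, two conflicting actions must share probability $1/k$, so the gap is only $\frac1{2k}$. We now make every leader action carry a fingerprint of an entire assignment. Two conflicting claims then compete for the whole of the leader's probability, however rarely the claims themselves are made.

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
Fix a prime $q$ with $1-1/q-\epsilon>1/2$. Let $\varphi$ be a 3-CNF formula on $N$ variables with no repeated clauses, and let $k=\lceil\sqrt N\rceil$. Adding unused variables, split the variables into $k$ blocks of size $k$. A \emph{claim} is a pair $(t,y)\in[k]\times\{0,1\}^k$, read as ``block $t$ is assigned $y$''. It \emph{satisfies} a clause if this partial assignment makes some literal of the clause true. We view $\{0,1\}^k$ as a subset of $\FF_q^k$, with the usual inner product.

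A leader action consists of a claim and two vectors $r,s\in\FF_q^k$. We apply Lemma~\ref{lem:tests} to the following tests.
\begin{itemize}
\item For each clause $C$, a \emph{clause test} with
\[
g=\tfrac1k-\ind{\text{the claim satisfies }C},\qquad h=0.
\]
\item For each $t\in[k]$ and each ordered pair of distinct $y,y'\in\{0,1\}^k$, an \emph{audit} $(t,y,y')$ with
\[
g=\ind{\text{the claim is }(t,y)},\qquad h=\ind{s_t=\langle r,y\rangle\ \text{ and }\ s_t\ne\langle r,y'\rangle}.
\]
\end{itemize}
Then $m=k2^kq^{2k}$ and $n=O(k^6+k4^k)$. So $mn=2^{\Theta(k)}$, and the game can be built in time $2^{O(k)}$.

First, suppose that $\varphi$ has a satisfying assignment with blocks $z_1,\dots,z_k$. Let the leader make one of the $k$ claims $(t,z_t)$ uniformly at random, draw $r$ uniformly, and set $s=(\langle r,z_1\rangle,\dots,\langle r,z_k\rangle)$. Each clause is satisfied by at least one of these claims, so no clause test fires. An audit that fires has the form $(t,z_t,y')$, and its reward is $\Pr[\langle r,z_t-y'\rangle\ne0]=1-1/q$. Hence $\urse\ge1-1/q$, and every $\epsilon$-optimal strategy has $U(\bx)>1/2$.

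Conversely, let $U(\bx)>1/2$, and call a claim \emph{active} if $\bx$ makes it with positive probability. No clause test fires, so each clause is satisfied by an active claim. Suppose that two claims $(t,y)$ and $(t,y')$ with $y\ne y'$ were both active. Then the audits $(t,y,y')$ and $(t,y',y)$ would both fire. Their rewards are the probabilities of disjoint events, because the first requires $s_t=\langle r,y\rangle$ and the second requires $s_t\ne\langle r,y\rangle$. One reward would be at most $1/2$, a contradiction. Each block therefore has at most one active claim, and the active claims extend to an assignment satisfying $\varphi$.

Consequently, $\varphi$ is satisfiable if and only if an $\epsilon$-optimal strategy has $U(\bx)>1/2$. This condition can be checked in time polynomial in the sizes of the game and of $\bx$. An algorithm with running time $(mn)^{o(\log(mn))}$ would thus decide 3SAT in time $2^{o(k^2)}=2^{o(N)}$, contrary to ETH.
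\end{proof}

\section{Conclusion}

The hardness of robust commitment already appears when the follower's $\delta$-optimal responses do nothing more than reveal the support of the leader's strategy. In that setting the leader's problem contains maximum independent set, and a greedy choice recovers the solution. A second short reduction shows that, under ETH, quasi-polynomial time is needed for every constant error below $1/2$. We do not know whether some constant error in $[1/2,1)$ can be achieved in polynomial time. It would also be interesting to carry these reductions over to robust Bayesian persuasion~\cite{YZ24}, where the sender must decompose a fixed prior into posteriors.

\end{document}
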